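# Non-factorisable QCD amplitudes for vector-boson-fusion Higgs-boson production to all orders in $\epsilon$ and, at leading $n_f$, to all loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gluon exchange between the two quark lines in Higgs-boson production via vector-boson fusion, keeping the full five-point kinematics. For a gluon propagator raised to an arbitrary power, we reduce the helicity amplitudes to a two-fold integral over a single Gauss hypergeometric function. The formula is exact in the dimensional regulator, contains no square roots or inverse Gram determinants, and holds in every physical channel with a complex vector-boson mass. It extends the one-loop amplitudes, so far known through $\mathcal O(\epsilon^2)$, to all orders in $\epsilon$. It also gives the $n_f^{L-1}$ term of the $L$-loop amplitudes for every $L$, previously accessible only in the eikonal approximation. We derive the corresponding finite remainders and their large-order behaviour.

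## 1 Introduction

QCD corrections to Higgs-boson production in vector-boson fusion (VBF) fall into two classes. Factorisable corrections act on each quark line separately and are known to high orders [1–3]. Non-factorisable corrections connect the two lines and depend on seven scales.

Beyond one loop, the non-factorisable amplitudes have been computed in the eikonal approximation [4] and at the next power [5]. Quark-loop insertions were included in ref. [6], again in the eikonal approximation, and reduce the scale dependence of this contribution from about 20% to below 5%. For general kinematics, two of the four two-loop integral families are available [7]. To our knowledge, no part of the two-loop amplitude itself is.

At one loop, the amplitudes through $\mathcal O(\epsilon^0)$ have long been known, see e.g. refs. [8, 9]. Asteriadis, Götzfried and von Manteuffel recently extended them through $\mathcal O(\epsilon^2)$ [10]. Their non-factorisable result is supplied in ancillary files. It involves 124 transcendental functions and four types of square roots, and is evaluated by integrating differential equations. For scalar one-loop integrals with integer propagator powers, refs. [11, 12] give algorithms that construct the $\epsilon$-expansion order by order.

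In this paper, we compute the single-exchange amplitude for an arbitrary dimension and an arbitrary power of the gluon propagator. The result, eqs. (4.15)–(4.17), takes a few lines. It yields the one-loop helicity amplitudes exactly in $\epsilon$, the $n_f$ term of the two-loop amplitudes, and the leading-$n_f$ term at every higher order, all without kinematic approximations.

The calculation uses a fractional integral over the vector-boson mass to remove the first Symanzik polynomial. It is classical that this polynomial drops out when the propagator powers add up to the dimension [13]. Our mass integral is related to the auxiliary-mass representation of refs. [11, 12], but shifts only the weak-boson masses, so that the quarks stay massless. As in ref. [6], we merge the two weak-boson propagators and generate quark loops from an analytic regulator.

Section 2 fixes the notation and section 3 treats the Dirac algebra. The loop integrals are computed in section 4, and ultraviolet (UV) and infrared (IR) poles are removed in section 5. Section 6 contains the results and analytic checks, and section 7 our conclusions.

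## 2 Notation

We adopt the conventions of ref. [10] for
$$0\to q_1(p_1)+q_2(p_2)+\bar q_1'(p_3)+\bar q_2'(p_4)+h(p_5),\tag{2.1}$$
with massless, distinguishable quarks, $s_{ij}=(p_i+p_j)^2$ and $d=4-2\epsilon$. The helicity labels are $\lambda_1=-\lambda_3=\pm1$ and $\lambda_2=-\lambda_4=\pm1$. The two quark lines carry the momenta and four-dimensional currents
$$Q_1=p_1+p_3,\quad Q_2=p_2+p_4,\quad J_1^\mu=\bar u(p_1)\gamma^\mu v(p_3),\quad J_2^\mu=\bar u(p_2)\gamma^\mu v(p_4).\tag{2.2}$$
We denote the vector-boson mass by $m$, and set $d_1=s_{13}-m^2$, $d_2=s_{24}-m^2$ and $\Phi=-J_1\cdot J_2$.

We consider the diagrams in which one weak boson ends on each external quark line. With $a_s=\alpha_s(\mu)/(2\pi)$, the renormalised amplitude is
$$\mathcal A_{\rm ren}=e^2g_{\rm vvh}\,g_{q_1}^{\lambda_1}g_{q_2}^{\lambda_2}\Big[\delta_{i_1i_3}\delta_{i_2i_4}A^{(0)}+T^a_{i_1i_3}T^a_{i_2i_4}\sum_{L\ge1}a_s^L\,A^{(L),\rm nf}+\dots\Big],\qquad A^{(0)}=\frac{\Phi}{d_1d_2}.\tag{2.3}$$
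Here $A^{(L),\rm nf}$ is the non-factorisable term proportional to $n_f^{L-1}$, for $n_f$ massless flavours. The dots stand for factorisable terms and lower powers of $n_f$. In particular, $A^{(1),\rm nf}$ is the complete non-factorisable one-loop amplitude.

Each closed quark loop needs at least two gluon vertices, and each external line needs at least one. At order $g_s^{2L}$, a diagram with $L-1$ closed loops is therefore a single gluon exchange with $L-1$ self-energy insertions.

The gluon connects a leg $i\in\{1,3\}$ to a leg $j\in\{2,4\}$, and $\sum_{ij}$ always runs over these four pairs. We define
$$\eta_{12}=\eta_{34}=1,\qquad \eta_{14}=\eta_{32}=-1,\qquad \theta_{ij}=\tfrac12(1-\lambda_i\lambda_j),\qquad S_{ij}=-s_{ij}-\mathrm i0,\tag{2.4}$$
and the spinor ratios
$$\rho_i=\frac{J_2\cdot Q_1}{J_2\cdot p_i},\qquad \rho_j=\frac{J_1\cdot Q_2}{J_1\cdot p_j},\qquad \kappa_{ij}=\frac{2\,(J_1\cdot p_j)(J_2\cdot p_i)}{s_{ij}\,J_1\cdot J_2}.\tag{2.5}$$
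For $\lambda_1=\lambda_2=-1$, for example, $J_1\cdot p=\langle1|p|3]$, $J_2\cdot p=\langle2|p|4]$ and $\Phi=2\langle12\rangle[34]$. We drop the label $ij$ where no confusion can arise.

The external momenta are real, the four $S_{ij}$ are non-zero, and $\operatorname{Im}m^2<0$. A real mass is obtained as a boundary value. The signs of the invariants are arbitrary, so the crossing to Higgs-Strahlung with hadronic decay is included.

The integral family is
$$I_{ij}[N]=\int\frac{\mathrm d^dl}{\mathrm i\pi^{d/2}}\frac{N}{(-l^2)^{\nu}\,(-l_1^2)(-l_2^2)\,[m^2-(l+Q_1)^2]\,[m^2-(l-Q_2)^2]},\tag{2.6}$$
with $l_1=p_i+l$ and $l_2=p_j-l$. We parametrise the gluon power by a variable $u$ and write
$$\nu=1+u-\epsilon,\qquad \sigma=u+\epsilon.\tag{2.7}$$
An exchange with $L-1$ insertions has $u=L\epsilon$.

## 3 Projector method

Up to couplings, the first quark line contributes
$$\bar u(p_1)\Big[\frac{\gamma^\alpha(\not p_1+\not l)\gamma^\beta}{(p_1+l)^2}-\frac{\gamma^\beta(\not p_3+\not l)\gamma^\alpha}{(p_3+l)^2}\Big]v(p_3),\tag{3.1}$$
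where $\alpha$ is the gluon index and $\beta$ the weak-boson index. The second line is analogous, with $l\to-l$. Expression (3.1) vanishes on contraction with $l_\alpha$ or $(l+Q_1)_\beta$. Hence only the metric terms of the boson propagators contribute, also after self-energy insertions.

Let $N_{ij}$ be the contraction of the two three-matrix chains belonging to legs $i$ and $j$. Relative to the Born diagram, the gluon supplies a factor $-\mathrm ig_s^2\,\eta_{ij}/l^2$. Including the loop measure and the five signs in eq. (2.6), we find
$$A^{(1),\rm nf}=\Phi\,e^{\epsilon\gamma_E}\mu^{2\epsilon}K(\epsilon,\epsilon),\qquad K(u,\epsilon)\equiv\sum_{ij}\eta_{ij}\,I_{ij}\Big[-\frac{N_{ij}}{2J_1\cdot J_2}\Big].\tag{3.2}$$

We use the projector scheme of refs. [10, 14], with anticommuting $\gamma_5$. It places each chain in a trace whose other matrices are contracted with four-dimensional momenta. Let bars and hats denote four- and $(-2\epsilon)$-dimensional components. Inside such a trace we may replace
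$$\gamma^\alpha\gamma^\mu\gamma^\beta\to\bar\gamma^\alpha\bar\gamma^\mu\bar\gamma^\beta+\hat g^{\alpha\mu}\bar\gamma^\beta-\hat g^{\alpha\beta}\bar\gamma^\mu+\hat g^{\mu\beta}\bar\gamma^\alpha.\tag{3.3}$$
The resulting chains are four-dimensional, and the projection leaves them unchanged. For fixed helicities, the chain of leg $i$ thus becomes
$$l_1^\alpha J_1^\beta+l_1^\beta J_1^\alpha-g^{\alpha\beta}\,l_1\cdot J_1+\mathrm i\lambda_i\,\varepsilon^{\alpha\mu\beta\tau}l_{1\mu}J_{1\tau},\tag{3.4}$$
with $d$-dimensional $l_1$ and $g$. The reversed order for $i=3$ is accounted for by $\lambda_3=-\lambda_1$. The sign convention for $\varepsilon$ cancels in the product of two chains, which is
$$\begin{aligned}N_{ij}={}&2\,(l_1\cdot l_2)(J_1\cdot J_2)+2\,(J_1\cdot l_2)(J_2\cdot l_1)-2\epsilon\,(J_1\cdot l_1)(J_2\cdot l_2)\\&+2\lambda_i\lambda_j\big[(\bar l_1\cdot\bar l_2)(J_1\cdot J_2)-(J_1\cdot l_2)(J_2\cdot l_1)\big].\end{aligned}\tag{3.5}$$

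At $l=0$, the Dirac equation gives $N_{ij}=2s_{ij}\,J_1\cdot J_2$. Comparison with eq. (3.5) shows that $\kappa=1$ whenever $\theta=1$. We also have $J_1\cdot p_i=J_2\cdot p_j=0$, $\bar l_1\cdot\bar l_2=l_1\cdot l_2+\hat l^2$ and $-2\,l_1\cdot l_2=S+l_1^2+l_2^2$. Therefore
$$-\frac{N_{ij}}{2J_1\cdot J_2}=\begin{cases}S+l_1^2+l_2^2-\hat l^2-\epsilon\,\dfrac{(J_1\cdot l)(J_2\cdot l)}{J_1\cdot J_2},&\theta=0,\\[3mm]S+S\Big(\dfrac{J_2\cdot l}{J_2\cdot p_i}-\dfrac{J_1\cdot l}{J_1\cdot p_j}\Big)+\hat l^2+(2-\epsilon)\dfrac{(J_1\cdot l)(J_2\cdot l)}{J_1\cdot J_2},&\theta=1.\end{cases}\tag{3.6}$$

## 4 Loop integrals

### 4.1 Integration over the vector-boson mass

We first work in the domain $-\tfrac12<\operatorname{Re}u<0$, $|\operatorname{Re}\epsilon|<\tfrac12$. We merge the massive propagators with a parameter $x$ and set $Q=xQ_1-(1-x)Q_2$. Allowing for a shift $m^2\to m^2+y$, we define
$$\begin{aligned}\Delta&=m^2+y-x\,s_{13}-(1-x)\,s_{24},&\qquad M&=m^2+y-x(1-x)\,m_h^2,\\V_1&=m^2+y-(1-x)\,s_{35},&V_2&=m^2+y-x\,s_{45},\\V_3&=m^2+y-(1-x)\,s_{15},&V_4&=m^2+y-x\,s_{25}.\end{aligned}\tag{4.1}$$
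Momentum conservation gives $V_i=\Delta+2p_i\cdot Q$, $V_j=\Delta-2p_j\cdot Q$ and $M=\Delta+Q^2$.

We assign Feynman parameters $a_0,a_i,a_j$ to the gluon and the two quarks, and fix the parameter of the merged line to one. With $P=a_ip_i-a_jp_j+Q$, the Symanzik polynomials are
$$U=1+a_0+a_i+a_j,\qquad F_y=P^2+U\Delta=H+a_0\Delta,\qquad H=S\,a_ia_j+V_i\,a_i+V_j\,a_j+M.\tag{4.2}$$
Note that $F_y=F_0+yU$. For rank $k\le2$,
$$I[l^{\mu_1}\cdots l^{\mu_k}]=\int_0^1\!\mathrm dx\int_0^\infty\!\mathrm d^3a\,\frac{a_0^{\nu-1}}{\Gamma(\nu)}\,U^{\sigma-1}\Big[(-1)^kP^{\mu_1}\cdots P^{\mu_k}\frac{\Gamma(3+u)\,U^{2-k}}{F_0^{3+u}}-\delta_{k2}\frac{g^{\mu_1\mu_2}}2\frac{\Gamma(2+u)}{F_0^{2+u}}\Big].\tag{4.3}$$

To remove the non-integer power of $U$, we use
$$\frac{\Gamma(w)\,U^{\sigma-1}}{F_0^{\,w}}=\frac{\Gamma(w+1-\sigma)}{\Gamma(1-\sigma)}\int_0^{-\mathrm i\infty}\mathrm dy\;y^{-\sigma}F_y^{\,\sigma-1-w}.\tag{4.4}$$
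This is Euler's beta integral along $y\propto F_0/U$, rotated within the lower half-plane. It holds for $\operatorname{Re}\sigma<1$ and $\operatorname{Re}w>0$. The remaining integer powers of $U$ become derivatives,
$$U^{2-k}\,\Gamma(4-\epsilon)F_y^{\epsilon-4}=(-\partial_y)^{2-k}\,\Gamma(2+k-\epsilon)F_y^{\epsilon-2-k}.\tag{4.5}$$
The $a_0$ integral is now a second beta integral. It turns $\Gamma(2+k-\epsilon)F_y^{\epsilon-2-k}$ into $\Delta^{-\nu}\,\Gamma(k+1-u)H^{u-k-1}$. We define
$$\begin{aligned}\mathcal J_k[\phi]&=\frac1{\Gamma(1-\sigma)}\int_0^1\mathrm dx\int_0^{-\mathrm i\infty}\mathrm dy\;y^{-\sigma}(-\partial_y)^{2-k}\big[\Delta^{-\nu}\phi\big],\\\langle\phi\rangle_k&=S\,\Gamma(k+1-u)\int_0^\infty\mathrm da_i\,\mathrm da_j\;\phi\,H^{u-k-1},\end{aligned}\tag{4.6}$$
and obtain
$$S\,I[1]=\mathcal J_0\big[\langle1\rangle_0\big],\qquad S\,I[l^\mu]=-\mathcal J_1\big[\langle P^\mu\rangle_1\big],\qquad S\,I[l^\mu l^\tau]=\mathcal J_2\big[\langle P^\mu P^\tau\rangle_2-\tfrac12g^{\mu\tau}\langle1\rangle_1\big].\tag{4.7}$$

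Let us justify the changes in the order of integration. On the contour, $S$, $y$ and the quantities (4.1) lie in a fixed sector of opening angle less than $\pi$. The modulus of any positive linear combination of them is thus comparable to the same combination of their moduli. By Tonelli's theorem, it suffices that eq. (4.3) converges absolutely.

To see that it does, we restore the parameter $a_V$ of the merged line and work on the unit simplex. There, $|F_0|\ge c\,(a_ia_j+a_V)$ for some $c>0$, and the measure contains a factor $a_V$. The integrand is then bounded by a constant times $a_0^{\operatorname{Re}\nu-1}(a_ia_ja_V)^{-1-\operatorname{Re}u/2}$, which is integrable. Finally, $|H|$ is comparable to $(1+a_i)(1+a_j)$, locally uniformly in $y$. The moments in eq. (4.7) therefore converge, and the $y$-derivatives can be taken outside them.

### 4.2 Moments and analytic continuation

We take the coefficients of $H$ to be positive for the moment. Integrating over $a_i$ and substituting $M+V_ja_j=M/\tau$ gives
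$$\langle1\rangle_k=\Gamma(k-u)\int_0^\infty\mathrm da_j\,\frac{S\,(M+V_ja_j)^{u-k}}{V_i+Sa_j}=E_k\,f_k(z),\tag{4.8}$$
where
$$E_k=\Gamma(k-u)M^{u-k},\qquad z=1-\frac{V_iV_j}{SM},\qquad f_k(z)=\int_0^1\frac{\tau^{k-1-u}\,\mathrm d\tau}{1-\tau z}=\frac1{k-u}+z\,f_{k+1}(z).\tag{4.9}$$
By this recursion, a single function suffices,
$$f(z)\equiv f_1(z)=\frac{{}_2F_1(1,1-u;2-u;z)}{1-u}=\frac1z\sum_{n\ge1}u^{n-1}\operatorname{Li}_n(z).\tag{4.10}$$
The last series converges for $|u|<1$.

For physical kinematics, we regard $f$ as a function of
$$\xi=\log V_i+\log V_j-\log M-\log S,\qquad z=1-e^{\xi},\tag{4.11}$$
with all four phases in $[-\pi,0]$. Only the phase of $S$ reaches the ends of this interval, so $|\operatorname{Im}\xi|<2\pi$.

The function $f$ obeys $zf'+(1-u)f=1/(1-z)$, whose singular points in the $\xi$-plane are $2\pi\mathrm i\mathbb Z$. Since $f$ is regular at $\xi=0$, it is single-valued and holomorphic on the strip $|\operatorname{Im}\xi|<2\pi$. Both sides of eq. (4.8) are holomorphic in the four logarithms as long as the phases lie in an interval shorter than $\pi$. The equation therefore holds for physical kinematics. Explicitly, principal branches apply for $|\operatorname{Im}\xi|<\pi$, while
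$$\operatorname{Li}_n(z)\to\operatorname{Li}_n(z)\mp2\pi\mathrm i\,\frac{\log^{n-1}z}{(n-1)!}\qquad\text{for }\pi<\pm\operatorname{Im}\xi<2\pi.\tag{4.12}$$
All other powers and logarithms below are on their principal branches.

For the remaining moments, we introduce
$$\tilde a_i=a_i+\frac{V_j}S,\qquad\tilde a_j=a_j+\frac{V_i}S,\qquad r=\frac{V_j}S-x\rho_i,\qquad\bar r=\frac{V_i}S-(1-x)\rho_j.\tag{4.13}$$
Then $J_2\cdot P=(J_2\cdot p_i)(\tilde a_i-r)$ and $J_1\cdot P=-(J_1\cdot p_j)(\tilde a_j-\bar r)$. Moreover, $S\tilde a_i=\partial H/\partial a_j$, and an integration by parts gives
$$\langle\tilde a_i\,\phi\rangle_{k+1}=\Gamma(k+1-u)\int_0^\infty\mathrm da_i\;\phi\big|_{a_j=0}\,(M+V_ia_i)^{u-k-1}+\frac1S\Big\langle\frac{\partial\phi}{\partial a_j}\Big\rangle_k.$$
Choosing $\phi=1$ and $\phi=\tilde a_j$, and using the symmetry $i\leftrightarrow j$, we find
$$\langle\tilde a_i\rangle_{k+1}=\frac{E_k}{V_i},\qquad\langle\tilde a_j\rangle_{k+1}=\frac{E_k}{V_j},\qquad\langle\tilde a_i\tilde a_j\rangle_2=\frac{E_1(1+f)}S.$$

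The integrals required by eq. (3.6) follow from eq. (4.7):
$$\begin{aligned}S\,I[1]&=\mathcal J_0\Big[E_0\Big(zf-\frac1u\Big)\Big],\\S\,I\Big[\frac{J_2\cdot l}{J_2\cdot p_i}-\frac{J_1\cdot l}{J_1\cdot p_j}\Big]&=\mathcal J_1\Big[(r+\bar r)E_1f-\frac{E_0}{V_i}-\frac{E_0}{V_j}\Big],\\I[l_1^2+l_2^2]&=\mathcal J_1\Big[-\frac{E_0}{V_i}-\frac{E_0}{V_j}\Big],\\I[\hat l^2]&=\mathcal J_2\Big[\frac{\epsilon E_1f}S\Big],\\I\Big[\frac{2(J_1\cdot l)(J_2\cdot l)}{J_1\cdot J_2}\Big]&=\mathcal J_2\Big[\kappa\Big(r\bar r\,E_2f_2+\frac{E_1(1+f)}S-\frac{rE_1}{V_j}-\frac{\bar rE_1}{V_i}\Big)-\frac{E_1f}S\Big].\end{aligned}\tag{4.14}$$
In the third line, $l_1^2$ cancels a propagator. The parameter $a_i$ is then absent, and the Feynman integrand is $-\Gamma(2+u)U^\sigma F_0^{-2-u}$. The steps of section 4.1 reduce it to $\mathcal J_1$ acting on $-\Gamma(1-u)\int\mathrm da_j\,(M+V_ja_j)^{u-1}=-E_0/V_j$. The term $l_2^2$ is analogous.

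### 4.3 Sum of diagrams

We insert eq. (4.14) into eq. (3.6). The terms $-E_0/u$ and $-E_0/V_i-E_0/V_j$ occur with the same coefficient for $\theta=0$ and $\theta=1$. Each depends on at most one of the labels $i$ and $j$. They cancel because $\sum_i\eta_{ij}=\sum_j\eta_{ij}=0$, which removes all collinear poles. We are left with our main formula,
$$\boxed{K(u,\epsilon)=\frac{\Gamma(1-u)}{\Gamma(1-u-\epsilon)}\int_0^1\mathrm dx\int_0^{-\mathrm i\infty}\frac{\mathrm dy}{y^{u+\epsilon}}\;\sum_{k=0}^2(-\partial_y)^{2-k}\,\frac{M^u\,X_k}{\Delta^{1+u-\epsilon}}}\tag{4.15}$$
with
$$\begin{aligned}X_0&=-\frac1u\sum_{ij}\eta\;z\,f(z),\\X_1&=\sum_{ij}\eta\,\theta\,(r+\bar r)\frac{f(z)}M,\\X_2&=\sum_{ij}\eta\Big[\Big(\theta-\frac\epsilon2\Big)R+\epsilon\,(2\theta-1)\frac{f(z)}{SM}\Big],\end{aligned}\tag{4.16}$$
and
$$R=\frac\kappa M\Big[r\bar r\,\frac{(1-u)f(z)-1}{zM}+\frac{1+f(z)}S-\frac r{V_j}-\frac{\bar r}{V_i}\Big]-\frac{f(z)}{SM}.\tag{4.17}$$

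The $X_k$ are regular on the whole integration domain. Indeed, none of $M$, $\Delta$, $V_i$, $V_j$ vanishes there, and the pole at $z=0$ is removable because $f(0)=1/(1-u)$.

It remains to continue in $u$ and $\epsilon$. For large $|y|$ in a small sector around the contour, $z=-y/S+\mathcal O(1)$ and $r,\bar r=y/S+\mathcal O(1)$. Integrating $(z^{1-u}f)'=z^{-u}/(1-z)$ shows that
$$f=\mathcal O\big(|y|^{u_+-1}\log|y|\big),\qquad u_+=\max(0,\operatorname{Re}u).$$
The $f$-independent terms in the bracket of eq. (4.17) tend to $(1+1-1-1)/S=0$, so their sum is $\mathcal O(1/y)$. Hence $X_k=\mathcal O(|y|^{u_+-k}\log|y|)$. With Cauchy's estimate for the derivatives, the integrand of eq. (4.15) is
$$\mathcal O\big(|y|^{\,u_+-\operatorname{Re}u-3}\log|y|\big),\tag{4.18}$$
uniformly in $x$ and locally uniformly in $u$ and $\epsilon$, apart from the explicit factor $1/u$. The integral for $uK$ therefore converges absolutely and is holomorphic for
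$$-2<\operatorname{Re}u<1,\qquad\operatorname{Re}(u+\epsilon)<1.\tag{4.19}$$
This domain contains $u=\epsilon=0$. We may thus expand under the integral sign to any order, without subtractions.

We will need one elementary case of the $y$-integral,
$$\frac1{\Gamma(1-\sigma)}\int_0^{-\mathrm i\infty}\frac{\mathrm dy}{y^\sigma}(-\partial_y)^{2-k}(c+y)^{-w}=\frac{\Gamma(w+\sigma+1-k)}{\Gamma(w)}\,c^{\,k-1-\sigma-w}.\tag{4.20}$$
For $u\to0$, we have $zf\to-\xi$, and only $X_0$ is singular. The logarithms of $V_i$, $V_j$ and $M$ cancel in the sum over diagrams. Using eq. (4.20) and $\int_0^1\mathrm dx\,\Delta^{-2}|_{y=0}=1/(d_1d_2)$, we find
$$\lim_{u\to0}uK(u,\epsilon)=-\frac{\Lambda}{\Gamma(1-\epsilon)\,d_1d_2},\qquad\Lambda=\sum_{ij}\eta_{ij}\log S_{ij}.\tag{4.21}$$

## 5 UV renormalisation and IR subtraction

We follow the standard large-$n_f$ procedure [15, 16]. Let $a_{\rm b}=(4\pi)^\epsilon e^{-\epsilon\gamma_E}\alpha_{s,\rm b}/(2\pi)$. A massless quark loop multiplies the gluon propagator by
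$$a_{\rm b}\,\frac{b\,D(\epsilon)}\epsilon\,(-l^2)^{-\epsilon},\qquad b=-\frac{n_f}3,\qquad D(\epsilon)=\frac{6\,e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)}=1+\frac53\epsilon+\dots\tag{5.1}$$
The bare $n$-loop term is thus $\Phi\,a_{\rm b}^n\,(bD/\epsilon)^{n-1}e^{\epsilon\gamma_E}K(n\epsilon,\epsilon)$. At leading $n_f$, $\overline{\rm MS}$ renormalisation amounts to $a_{\rm b}=a_s\mu^{2\epsilon}/(1+a_sb/\epsilon)$. We define
$$G(u,\epsilon)=d_1d_2\,e^{\epsilon\gamma_E}\mu^{2u}\,D(\epsilon)^{u/\epsilon-1}\,uK(u,\epsilon),\tag{5.2}$$
which is holomorphic at the origin by eq. (4.19). Then
$$\sum_{L\ge1}a_s^LA^{(L),\rm nf}=\frac{A^{(0)}}b\sum_{n\ge1}\frac1n\Big(\frac{a_sb}{\epsilon+a_sb}\Big)^nG(n\epsilon,\epsilon).$$
The coefficient of $a_s^L$ is the renormalised amplitude, exact in $\epsilon$:
$$A^{(L),\rm nf}=A^{(0)}\,\frac{b^{L-1}}{L\,\epsilon^L}\sum_{n=1}^L(-1)^{L-n}\binom Ln\,G(n\epsilon,\epsilon).\tag{5.3}$$

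With the term $n=0$ added, the sum becomes an $L$-th finite difference, equal to $\epsilon^L\partial_u^LG(0,0)+\mathcal O(\epsilon^{L+1})$. The added term is known from eq. (4.21). It involves $G(0,\epsilon)=-\Lambda\,g(\epsilon)$, with
$$g(\epsilon)=\frac{\Gamma(4-2\epsilon)}{6\,\Gamma(1+\epsilon)\Gamma(1-\epsilon)\Gamma(2-\epsilon)^2}=\sum_{n\ge0}g_n\epsilon^n=1-\frac53\epsilon-\frac13\epsilon^2+\Big(2\zeta_3-\frac13\Big)\epsilon^3+\dots\tag{5.4}$$
Furthermore, $G(u,0)=e^{5u/3}B(u)$, where
$$B(u)=d_1d_2\,\mu^{2u}\,uK(u,0)=-\Lambda+\sum_{n\ge1}B_nu^n.\tag{5.5}$$
It follows that
$$A^{(L),\rm nf}=A^{(0)}\,\frac{b^{L-1}}L\Big[(-1)^L\Lambda\,\frac{g(\epsilon)}{\epsilon^L}+\partial_u^L\big(e^{5u/3}B(u)\big)\Big|_{u=0}\Big]+\mathcal O(\epsilon).\tag{5.6}$$

As in ref. [10], we remove IR poles by multiplicative minimal subtraction [17]. The $n$-loop coefficients of the amplitude and of the subtraction factor have degree at most $n-1$ in $n_f$. Products of two loop-level coefficients therefore do not reach $n_f^{L-1}$ at $L$ loops. The four-dimensional finite remainder is thus the $\epsilon^0$ coefficient of eq. (5.6).

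## 6 Results and checks

### 6.1 One-loop amplitudes

Setting $u=\epsilon$ in eqs. (4.15)–(4.17), we obtain for all helicities
$$A^{(1),\rm nf}=\Phi\,\frac{e^{\epsilon\gamma_E}\mu^{2\epsilon}\,\Gamma(1-\epsilon)}{\Gamma(1-2\epsilon)}\int_0^1\mathrm dx\int_0^{-\mathrm i\infty}\frac{\mathrm dy}{y^{2\epsilon}}\Big[\partial_y^2\frac{M^\epsilon X_0}\Delta-\partial_y\frac{M^\epsilon X_1}\Delta+\frac{M^\epsilon X_2}\Delta\Big].\tag{6.1}$$
The projector-scheme remainder of ref. [10] is, by definition, $A^{(1),\rm nf}+\Lambda A^{(0)}/\epsilon$. Equation (6.1) gives it to every order. By eq. (4.10), the integrand at each order contains only rational functions, logarithms and the classical polylogarithms $\operatorname{Li}_n(z_{ij})$.

The factorisable term, which multiplies $C_f\,\delta_{i_1i_3}\delta_{i_2i_4}$, consists of two standard quark form factors. We quote it to complete the one-loop amplitude,
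$$A^{(1),\rm f}=-A^{(0)}\,\frac{e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(2-2\epsilon)}\,\frac{2-\epsilon+2\epsilon^2}{2\epsilon^2}\Big[\Big(\frac{-s_{13}-\mathrm i0}{\mu^2}\Big)^{-\epsilon}+\Big(\frac{-s_{24}-\mathrm i0}{\mu^2}\Big)^{-\epsilon}\Big].\tag{6.2}$$

### 6.2 Two loops and beyond

For every $L$, eq. (5.6) gives
$$\boxed{A^{(L),\rm nf}_{\rm fin}=\frac{A^{(0)}}L\Big(-\frac{n_f}3\Big)^{L-1}\Big[\partial_u^L\big(e^{5u/3}B(u)\big)\Big|_{u=0}+(-1)^Lg_L\,\Lambda\Big]}\tag{6.3}$$
The first three cases are
$$\begin{aligned}A^{(1),\rm nf}_{\rm fin}&=A^{(0)}B_1,\\A^{(2),\rm nf}_{\rm fin}&=-\frac{n_f}3A^{(0)}\Big[B_2+\frac53B_1-\frac{14}9\Lambda\Big],\\A^{(3),\rm nf}_{\rm fin}&=\frac{n_f^2}9A^{(0)}\Big[2B_3+\frac{10}3B_2+\frac{25}9B_1-\Big(\frac{116}{81}+\frac23\zeta_3\Big)\Lambda\Big].\end{aligned}\tag{6.4}$$
The coefficients $B_n$ are written out in appendix A.

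Equation (6.3) shows that the singularities of $B(u)$ govern the large orders. We can locate all of them in the half-plane $\operatorname{Re}u>-2$. By eq. (4.18), none arises from large $y$. By the recursion (4.9), $f$ has simple poles at $u=1,2,\dots$ Taylor expansion of the integrand at $y=0$ produces simple poles at the same points. Thus $B(u)$ is meromorphic in this half-plane, with at most double poles at the positive integers.

In particular, there is no singularity at $u=\tfrac12$. This agrees with the general argument of ref. [18] that virtual corrections with massless quarks produce no linear power corrections.

Near $u=1$, we have $f=1/(1-u)+\mathcal O(1)$. At $\epsilon=0$, the function $X_2$ stays finite there, since $\kappa=1$ for $\theta=1$. Using $zM=M-V_iV_j/S$ in $X_0$, we find
$$B(u)=\frac{\mu^2\,C}{(1-u)^2}+\mathcal O\Big(\frac1{1-u}\Big),\qquad C=d_1d_2\int_0^1\mathrm dx\sum_{ij}\eta\Big[\partial_y^2\frac{V_iV_j}{S\Delta^2}-\theta\,\partial_y\frac{r+\bar r}{\Delta^2}\Big]_{y=0}.\tag{6.5}$$
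The coefficient $C$ does not vanish identically, because it tends to $2\sum_{ij}\eta\,\theta/S$ for large $m$. The $g_L$ are bounded, since $g$ is holomorphic for $|\epsilon|<\tfrac52$. Hence, for $L\to\infty$,
$$A^{(L),\rm nf}_{\rm fin}=A^{(0)}\Big(-\frac{n_f}3\Big)^{L-1}L!\,\Big[e^{5/3}\mu^2\,C+\mathcal O(1/L)\Big].\tag{6.6}$$

### 6.3 Checks

**Infrared poles.** For $L=1$, eq. (5.6) has the pole $-\Lambda A^{(0)}/\epsilon$, which is the subtraction term of ref. [10]. At higher orders, the simple poles must be controlled by the cusp anomalous dimension [17]. Weighting the $L$-loop simple pole with $L\,a_s^L$ and summing, we obtain
$$-\Lambda A^{(0)}\,a_s\,g\Big(\frac{a_sn_f}3\Big)=-\Lambda A^{(0)}\,a_s\Big[1-\frac5{18}\frac{\alpha_sn_f}\pi-\frac1{108}\Big(\frac{\alpha_sn_f}\pi\Big)^2+\dots\Big].\tag{6.7}$$
The function $g$ reproduces the known all-order large-$n_f$ cusp anomalous dimension [16, 19], which was not an input to our calculation.

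**Eikonal limit.** We take partons 1 and 2 to be incoming and perform the limit under the integral sign. At fixed transverse momenta, the invariants $s_{12}\simeq s_{34}\simeq-s_{14}\simeq-s_{23}$, $s_{35}\simeq-s_{15}$ and $s_{45}\simeq-s_{25}$ become large, with $s_{35}s_{45}/s_{12}\to m_h^2+\mathbf p_{5\perp}^2$. Then $X_1$ and $X_2$ tend to zero, and all four diagrams have
$$zM\to\Delta-\mathbf q^2,\qquad\mathbf q=x\,\mathbf p_{3\perp}-(1-x)\,\mathbf p_{4\perp}.$$
However, $\xi_{34}$ exceeds the other three $\xi_{ij}$ by $2\pi\mathrm i$. Equation (4.12) then gives $X_0\to2\pi\mathrm i\,z^u/u$. Expanding in $\mathbf q^2/\Delta$ and applying eq. (4.20), we find
$$K\to2\pi\mathrm i\,\frac{\Gamma(1-u)\Gamma(2+u)}{u\,\Gamma(1-\epsilon)}\int_0^1\frac{\mathrm dx}{\Delta^{2+u}}\;{}_2F_1\Big(2+u,-u;1-\epsilon;\frac{\mathbf q^2}\Delta\Big)\Big|_{y=0}.\tag{6.8}$$
At $\epsilon=0$, this reads $d_1d_2\,m^{2u}K\to2\pi\mathrm i\,C_1(u)$, where $C_1$ is the function in eq. (2.11) of ref. [6]. The agreement holds for arbitrary $u$, and so for any number of quark loops.

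**Heavy vector boson.** The preceding checks do not involve the helicity-dependent terms. To test these, we extract the coefficient of $(m^2)^{-2-u}$ for $m\to\infty$. It arises from the integer powers in the large-$z$ expansion of $f$, which begin with $1/(uz)$. The term $X_0$ and the bracket in eq. (4.17) do not contribute at this order, and
$$X_1\to\frac{4\lambda_1\lambda_2}{u\,(m^2+y)},\qquad X_2\to-\frac{(2-4\epsilon)\lambda_1\lambda_2}{u\,(m^2+y)^2}.$$
With eq. (4.20), the contribution to $K$ is
$$-6\,\lambda_1\lambda_2\,\frac{\Gamma(-u)\Gamma(2+u)}{\Gamma(3-\epsilon)}\,(m^2)^{-2-u}.\tag{6.9}$$

The same term can be computed without section 4, by neglecting the external momenta against $l$. Averaging eq. (3.5) over the direction of $l$ gives $\sum_{ij}\eta\,N_{ij}\to-24\,\lambda_1\lambda_2\,l^2\,J_1\cdot J_2/d$. The vacuum integral is $I[l^2]=-\Gamma(-u)\Gamma(2+u)(m^2)^{-2-u}/\Gamma(2-\epsilon)$. Inserting both into eq. (3.2) reproduces eq. (6.9), including its full dependence on $u$ and $\epsilon$.

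## 7 Conclusion

We have derived a two-fold integral representation of the non-factorisable VBF helicity amplitudes for an arbitrary dimension and an arbitrary gluon-propagator power. Its only special function is the generating function of the classical polylogarithms. A single rule, eq. (4.12), continues it to all physical channels. The representation extends the one-loop amplitudes of ref. [10] from $\mathcal O(\epsilon^2)$ to all orders. It also determines the $n_f^{L-1}$ term at $L$ loops in exact kinematics, generalising the single-exchange eikonal result of ref. [6].

Our checks are analytic, and we report no numerical evaluation. The two-loop terms without closed quark loops, which an exact NNLO cross section requires, remain to be computed. The two-loop term obtained here is a colour octet. For distinguishable quarks it enters the cross section at $\mathcal O(n_f\alpha_s^3)$, through its interference with the one-loop amplitude, as part of the running-coupling correction studied in ref. [6].

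## A Expansion coefficients

At $\epsilon=0$, we write $uX_k=\sum_{s\ge0}u^sX_k^{(s)}$. Equations (4.10), (4.16) and (4.17) give $X_0^{(0)}=-\Lambda$ and $X_1^{(0)}=X_2^{(0)}=0$. For $s\ge1$,
$$\begin{aligned}X_0^{(s)}&=-\sum_{ij}\eta\,\operatorname{Li}_{s+1}(z),\qquad X_1^{(s)}=\sum_{ij}\eta\,\theta\,(r+\bar r)\frac{\operatorname{Li}_s(z)}{zM},\\X_2^{(1)}&=\sum_{ij}\eta\,\theta\Big[r\bar r\,\frac{\operatorname{Li}_1(z)-z}{(zM)^2}+\frac1M\Big(\frac1S-\frac r{V_j}-\frac{\bar r}{V_i}\Big)\Big],\\X_2^{(s)}&=\sum_{ij}\eta\,\theta\;r\bar r\,\frac{\operatorname{Li}_s(z)-\operatorname{Li}_{s-1}(z)}{(zM)^2}\qquad(s\ge2).\end{aligned}\tag{A.1}$$
The coefficients in eq. (5.5) are then
$$B_n=d_1d_2\sum_{p+q+s=n}\frac1{p!\,q!}\int_0^1\mathrm dx\int_0^{-\mathrm i\infty}\mathrm dy\;\log^p\!\Big(\frac{\mu^2}y\Big)\sum_{k=0}^2(-\partial_y)^{2-k}\Big[\log^q\!\Big(\frac M\Delta\Big)\frac{X_k^{(s)}}\Delta\Big].\tag{A.2}$$

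## References

[1] T. Figy, C. Oleari and D. Zeppenfeld, Phys. Rev. D 68 (2003) 073005 [hep-ph/0306109].

[2] M. Cacciari, F.A. Dreyer, A. Karlberg, G.P. Salam and G. Zanderighi, Phys. Rev. Lett. 115 (2015) 082002 [1506.02660].

[3] F.A. Dreyer and A. Karlberg, Phys. Rev. Lett. 117 (2016) 072001 [1606.00840].

[4] T. Liu, K. Melnikov and A.A. Penin, Phys. Rev. Lett. 123 (2019) 122002 [1906.10899].

[5] M.-M. Long, K. Melnikov and J. Quarroz, JHEP 07 (2023) 035 [2305.12937].

[6] C. Brønnum-Hansen, M.-M. Long and K. Melnikov, *Scale dependence of non-factorizable virtual corrections to Higgs boson production in weak boson fusion*, JHEP 11 (2023) 130 [2309.06292].

[7] L. Götzfried and A. von Manteuffel, *Two Feynman integral families for vector boson fusion at NNLO QCD*, arXiv:2609.37990.

[8] M. Ciccolini, A. Denner and S. Dittmaier, Phys. Rev. D 77 (2008) 013002 [0710.4749].

[9] J.R. Andersen, T. Binoth, G. Heinrich and J.M. Smillie, JHEP 02 (2008) 057 [0709.3513].

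[10] K. Asteriadis, L. Götzfried and A. von Manteuffel, *One-loop QCD amplitudes for vector-boson-fusion Higgs-boson production to higher orders in $\epsilon$*, arXiv:2609.37919.

[11] C. Duhr and P. Mork, *Analytic results for one-loop integrals in dimensional regularisation*, arXiv:2512.14363.

[12] P. Mork, *Recursive construction of scalar one-loop integrals in dimensional regularisation*, arXiv:2607.16416.

[13] K. Symanzik, Lett. Nuovo Cim. 3 (1972) 734.

[14] T. Peraro and L. Tancredi, Phys. Rev. D 103 (2021) 054042 [2012.00820].

[15] A. Palanques-Mestre and P. Pascual, Commun. Math. Phys. 95 (1984) 277.

[16] M. Beneke and V.M. Braun, *Power corrections and renormalons in Drell-Yan production*, Nucl. Phys. B 454 (1995) 253 [hep-ph/9506452].

[17] T. Becher and M. Neubert, Phys. Rev. Lett. 102 (2009) 162001 [0901.0722].

[18] F. Caola, S. Ferrario Ravasio, G. Limatola, K. Melnikov and P. Nason, JHEP 01 (2022) 093 [2108.08897].

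[19] J.A. Gracey, Phys. Lett. B 322 (1994) 141 [hep-ph/9401214].
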